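\documentclass[11pt]{amsart}

\usepackage[centering]{geometry}
\usepackage{amssymb,xcolor,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\load}{\mathsf{load}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\Frac}{\mathsf{Frac}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[From cuts to symmetric chains]{From cuts to symmetric chains \\
and the fractional decompositions of Peck posets}
\author{Claude}
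\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deciding which Peck posets have a symmetric chain decomposition is a long-standing
problem in extremal combinatorics. Harman, Rosas, Troutman and Wu introduced a
fractional version of this problem, which is a multicommodity flow problem, and asked
whether its solvability is governed by a max-flow min-cut criterion. Here we show that
it is not, and we measure the failure. The largest flow-cut gap of a Peck poset of width
$w$ is exactly $s/2+w/2^s$, where $s=\lceil \log_2 w\rceil$, and for posets with $r$
ranks it is asymptotic to $\frac12\log_2 r$. We also prove that every rational polytope
is isomorphic to the polytope of fractional symmetric chain decompositions of a Peck
poset with four ranks. As applications, we show that certificates of nonexistence may
require exponentially large weights, that the existence problem is $\mathsf{P}$-complete,
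and that every quotient of the Boolean lattice $B_n$ has an approximate decomposition
with congestion at most $(\frac12+o(1))\log_2 n$.
\end{abstract}

\maketitle

\section{Introduction}

In 1951 de Bruijn, van Ebbenhorst Tengbergen and Kruyswijk~\cite{BEK} partitioned the
divisors of an integer into symmetric chains. In 1980 Stanley~\cite{Stanley80} proved
that the lattice $L(m,n)$ of partitions in a box is Peck, that is, rank-symmetric,
rank-unimodal and strongly Sperner, and asked whether it too has a symmetric chain
decomposition. Constructions are known for $m\leq 6$; see Wen~\cite{Wen} and the
references there. More generally, the quotient $B_n/G$ of the Boolean lattice by a
permutation group is Peck~\cite{Stanley84}, and Canfield and Mason~\cite{CM} conjectured
that it has a symmetric chain decomposition.

Harman, Rosas, Troutman and Wu~\cite{HRTW} recently proposed a relaxation. They look for
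nonnegative weights $\tau(C)$ on the symmetric chains of a poset $P$ such that
\begin{equation}
\label{equation.fractional}
    \sum_{C\ni v}\tau(C)=1 \qquad \text{for all } v\in P.
\end{equation}
They prove that a poset with such weights is Peck, and they interpret
\eqref{equation.fractional} as a multicommodity flow problem with one commodity for each
chain length. They then pose the following open problem~\cite[Section~2]{HRTW}: can the
solvability of \eqref{equation.fractional} on a Peck poset be characterized by a
criterion of max-flow min-cut type?

For arbitrary networks there is no such criterion. The gap between flows and cuts can be
logarithmic in undirected graphs~\cite{LR} and polynomial in directed graphs~\cite{CK},
and Itai~\cite{Itai} showed that two commodities suffice to simulate linear programming
(see also Ding, Kyng and Zhang~\cite{DKZ}). These results do not apply directly to
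\eqref{equation.fractional}. In a Peck poset the commodities are nested, the demands are
dictated by the rank sizes, every vertex must be saturated, and each commodity on its own
obeys Menger's theorem. The authors of~\cite{HRTW} single out this restricted class as
one where a criterion might exist.

Here we answer their question in the negative. The usual cut condition turns out to be
the Peck property itself. We determine by what factor the vertex capacities must be
raised for this condition to become sufficient. For posets of width $w$ the worst case is
exactly
\begin{equation}
\label{equation.f}
    f(w)=\frac{s}{2}+\frac{w}{2^s}, \qquad \text{where } s=\lceil\log_2 w\rceil.
\end{equation}
We then rule out more refined cut conditions, by showing that the solution set of
\eqref{equation.fractional} can be an arbitrary rational polytope even when $P$ is a Peck
poset with four ranks.

As an application, we give Peck posets with $O(t)$ elements for which
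\eqref{equation.fractional} has no solution, although every integer inequality that
detects this has a coefficient exponential in $t$. We also prove that the solvability of
\eqref{equation.fractional} is $\mathsf{P}$-complete. On the positive side, our upper
bounds give approximate decompositions of every $B_n/G$. We do not decide whether these
quotients always have exact fractional decompositions, which is a separate problem
in~\cite{HRTW}.

The sections are arranged as follows. In Section~\ref{section.background}, we recall
fractional decompositions and identify the cut condition. In Section~\ref{section.gap}, we
find the largest flow-cut gap in terms of the width and of the number of ranks (see
Theorem~\ref{theorem.gap}). In Section~\ref{section.polytope}, we realize all rational
polytopes (see Theorem~\ref{theorem.universal}). The applications are collected in
Section~\ref{section.applications}.

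\section{Fractional symmetric chain decompositions}
\label{section.background}

A \defn{ranked poset} is a finite poset $P=P_0\sqcup\cdots\sqcup P_N$ with nonempty ranks
$P_i$ such that every cover relation goes from some $P_i$ to $P_{i+1}$. As in~\cite{HRTW},
minimal and maximal elements may occur in any rank. Write $p_i=|P_i|$ and $p_{-1}=0$.
Throughout, $P$ is rank-symmetric and rank-unimodal, so that $p_i=p_{N-i}$ and
\[
    d_i=p_i-p_{i-1}\geq 0 \qquad \text{for } 0\leq i\leq N/2.
\]
The \defn{width} is $w=p_{\lfloor N/2\rfloor}$. For $0\leq i\leq N/2$, a \defn{symmetric
chain of type $i$} is a chain with one element in each of the ranks $i,i+1,\ldots,N-i$
and no other elements. It contains a symmetric chain of every larger type.

\begin{definition}
The poset $P$ is \defn{Peck} if it contains $p_i$ pairwise disjoint symmetric chains of
type $i$ for every $0\leq i\leq N/2$.
\end{definition}

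This is equivalent to the definition by the strong Sperner property, by a theorem of
Griggs~\cite{Griggs} (see also~\cite{Stanley80} and~\cite[Section~2]{HRTW}). We only use
the form given above.

\begin{definition}
Let $\tau$ be a nonnegative function on the symmetric chains of $P$. The \defn{load} of
an element $v$ is $\load_\tau(v)=\sum_{C\ni v}\tau(C)$. We call $\tau$
\begin{enumerate}
\item a \defn{fractional symmetric chain decomposition}~\cite{HRTW} if every load is $1$;
\item a \defn{routing} if the chains of type $i$ have total weight $d_i$ for every $i$.
\end{enumerate}
The \defn{congestion} of a routing is its largest load. We write $\Frac(P)$ for the
polytope of fractional symmetric chain decompositions. For a Peck poset, we write
$\gap(P)$ for the least congestion of a routing.
\end{definition}

For $i\leq N/2$, the loads in rank $i$ add up to the total weight of the chains of type
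at most $i$, and so do the loads in rank $N-i$. Hence every fractional decomposition is a
routing, and in a routing the average load in each rank is $1$. It follows that
\[
    \gap(P)\geq 1, \quad \text{with equality if and only if } \Frac(P)\neq\emptyset.
\]
The symmetric chain decompositions of $P$ are the integer points of $\Frac(P)$.

In the flow problem of~\cite{HRTW}, commodity $i$ has demand $d_i$ and travels along the
chains of type $i$, and every element has capacity $1$. A set $X\subseteq P$
\defn{separates} type $i$ if it meets every symmetric chain of that type. The \defn{cut
condition} requires that
\begin{equation}
\label{equation.cut}
    |X|\geq \sum_{i \,:\, X \text{ separates type } i} d_i
    \qquad \text{for all } X\subseteq P.
\end{equation}

\begin{proposition}
The cut condition holds if and only if $P$ is Peck.
\end{proposition}

\begin{proof}
A set that separates type $i$ also separates all smaller types, and
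$d_0+\cdots+d_i=p_i$. Thus \eqref{equation.cut} says that, for every $i$, each set
separating type $i$ has at least $p_i$ elements. By Menger's theorem, this holds exactly
when there are $p_i$ pairwise disjoint chains of type $i$.
\end{proof}

The set $X=P_0$ gives equality in \eqref{equation.cut}. So $\gap(P)$ is the flow-cut gap
of the network attached to a Peck poset $P$.

\begin{remark}
\label{remark.three}
A Peck poset with at most three ranks has a symmetric chain decomposition. Indeed, take
$p_0$ disjoint chains of type $0$ and regard any remaining element as a chain by itself.
\end{remark}

\section{From cuts to routings}
\label{section.gap}

In this section, we determine how large the flow-cut gap can be. Recall the function $f$
from \eqref{equation.f}. Its first values are $1,\frac32,\frac74,2$.

\begin{theorem}
\label{theorem.gap}
\mbox{}
\begin{enumerate}
\item For every $w\geq1$, the maximum of $\gap(P)$ over all Peck posets of width $w$ is
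$f(w)$.
\item For all large $r$, the supremum $g(r)$ of $\gap(P)$ over all Peck posets with $r$
ranks satisfies
\[
    \tfrac12\log_2 r\leq g(r)\leq \tfrac12\log_2 r+\tfrac12\log_2\log_2 r+O(1).
\]
\end{enumerate}
\end{theorem}

We give the proof at the end of the section. The upper bounds come from the families of
chains in Proposition~\ref{proposition.families}, and the lower bounds come from the
posets in Proposition~\ref{proposition.ladder}.

\subsection{Disjoint chains of different types}

Let $P$ be a Peck poset of width $w$. For $1\leq a\leq w$, let $\iota(a)$ be the least
$i$ such that $p_i\geq a$. The function $\iota$ is weakly increasing and takes the value
$i$ exactly $d_i$ times.

We use the augmenting path form of Menger's theorem~\cite{FF}. Suppose that a directed
graph has $m$ vertex-disjoint paths from a set $A$ to a set $B$, and that any $m-1$
vertex-disjoint paths from $A$ to $B$ are given. Then there are $m$ such paths whose sets
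of initial and final vertices contain those of the given paths.

\begin{lemma}
\label{lemma.linkage}
For $1\leq m\leq w$, there are pairwise disjoint saturated chains $D_1,\ldots,D_m$ in $P$
and a permutation $\pi$ of $\{1,\ldots,m\}$ such that $D_a$ begins in rank $\iota(a)$ and
ends in rank $N-\iota(\pi(a))$.
\end{lemma}

\begin{proof}
We use induction on $m$, starting from the empty family. Put $i=\iota(m)$. Each of the
$m-1$ chains already constructed passes through the ranks $i,\ldots,N-i$, and its part in
these ranks is a symmetric chain of type $i$. Since $P$ is Peck and $p_i\geq m$, there
are $m$ disjoint chains of type $i$. By augmentation, we may choose them so that their
bottom and top elements include those of the $m-1$ old parts.

Now reattach each old piece below rank $i$, and each old piece above rank $N-i$, at the
element to which it was attached before. The resulting $m$ chains are disjoint. Their
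bottom ranks are the old ones together with $i$, and their top ranks are the old ones
together with $N-i$.
\end{proof}

We have no control over $\pi$. The next statement says that the order-reversing
permutation is the worst case.

\begin{proposition}
\label{proposition.families}
For $1\leq m\leq w$, there is a family $\mathcal{C}_m$ of $m$ pairwise disjoint symmetric
chains whose types are
\[
    \iota\bigl(\max(a,m+1-a)\bigr) \qquad \text{for } 1\leq a\leq m.
\]
\end{proposition}

\begin{proof}
Take $D_1,\ldots,D_m$ and $\pi$ from Lemma~\ref{lemma.linkage}. The chain $D_a$ contains
a symmetric chain of type $\iota(t)$ whenever $\max(a,\pi(a))\leq t\leq m$.

For each $t\leq m$, the number of $a$ with $\max(a,\pi(a))>t$ is at most
$\min(m,2(m-t))$. The number of $a$ with $\max(a,m+1-a)>t$ is exactly $\min(m,2(m-t))$.
Therefore, after both lists are sorted, the list of the numbers $\max(a,\pi(a))$ is
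termwise at most the list of the numbers $\max(a,m+1-a)$. Truncating the chains $D_a$
accordingly gives $\mathcal{C}_m$.
\end{proof}

\subsection{Ladders}

Let $w\geq2$, $s=\lceil\log_2 w\rceil$ and $N\geq 2s+w-1$. Since $2^{s-1}<w\leq 2^s$, we
can choose integers
\[
    0=z_0<z_1<\cdots<z_w=2^s
\]
that include every even number between $0$ and $2^s$. Let $h(z)$ be the least $i\geq 0$
such that $2^{s-i}$ divides $z$.

\begin{definition}
The \defn{ladder} $\Lambda_{w,N}$ has the elements
\[
    (t,j) \qquad \text{with } 1\leq t\leq w \text{ and } h(z_{t-1})\leq j\leq N-h(z_t),
\]
where $(t,j)$ has rank $j$. The elements with first coordinate $t$ form \defn{lane $t$}.
Put $v_t=(t,s+t-1)$. The cover relations are $(t,j)\lessdot(t,j+1)$ within each lane,
together with $v_1\lessdot v_2\lessdot\cdots\lessdot v_w$.
\end{definition}

Every lane meets all of the ranks $s,\ldots,N-s$, so the elements $v_t$ exist.

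\begin{example}
The ladder $\Lambda_{2,3}$ is the familiar six-element Peck poset with no symmetric chain
decomposition (compare~\cite[Section~1]{HRTW}). For $\Lambda_{4,7}$ we have
$(h(z_0),\ldots,h(z_4))=(0,2,1,2,0)$ and the rank sizes are $1,2,4,4,4,4,2,1$. Its Hasse
diagram, with $v_1,\ldots,v_4$ in red, is
\[
\begin{tikzpicture}[xscale=1,yscale=0.5]
\foreach \t/\a/\b in {1/0/5,2/2/6,3/1/5,4/2/7}{
    \draw (\t,\a)--(\t,\b);
    \foreach \j in {\a,...,\b}
        \node[circle,fill,inner sep=1.4pt] at (\t,\j) {};
}
\draw[darkred,very thick] (1,2)--(4,5);
\foreach \t/\j in {1/2,2/3,3/4,4/5}
    \node[circle,fill=darkred,inner sep=2pt] at (\t,\j) {};
\end{tikzpicture}
\]
A chain of type $0$, $1$ or $2$ contains at least four, two or one of the red elements,
respectively. As $(d_0,d_1,d_2)=(1,1,2)$, the four red elements carry a total load of at
least $8$ in every routing.
\end{example}

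\begin{proposition}
\label{proposition.ladder}
The ladder $\Lambda_{w,N}$ is a Peck poset of width $w$, and
$\gap(\Lambda_{w,N})\geq f(w)$.
\end{proposition}

\begin{proof}
For $i<s$, all multiples of $2^{s-i}$ in $[0,2^s]$ occur among the $z_t$, so
$p_i=p_{N-i}=2^i$. For $s\leq i\leq N-s$, we have $p_i=w$. Thus the ladder is
rank-symmetric and rank-unimodal.

For $s\leq i\leq N/2$, the lanes provide $w$ disjoint chains of type $i$. Let $i<s$, and
let $z_a<z_b$ be consecutive multiples of $2^{s-i}$. Start at $(a+1,i)$, climb lane $a+1$
to $v_{a+1}$, continue through $v_{a+2},\ldots,v_b$, and climb lane $b$ to rank $N-i$.
This is a chain of type $i$ within the lanes $a+1,\ldots,b$. The $2^i$ chains so obtained
are disjoint, and hence the ladder is Peck.

Define $\varphi(v_t)=(z_t-z_{t-1})/2^s$, and $\varphi=0$ elsewhere. The values of
$\varphi$ add up to $1$. Let $C$ be a chain of type $i\leq s$ that begins in lane $a+1$
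and ends in lane $b$. Then $h(z_a)\leq i$ and $h(z_b)\leq i$, so $2^{s-i}$ divides both
$z_a$ and $z_b$. A chain changes lanes only along the covers $v_t\lessdot v_{t+1}$.
Therefore $b>a$, and $C$ contains $v_{a+1},\ldots,v_b$. This includes the case $b=a+1$,
because $C$ passes through all of the ranks $s,\ldots,N-s$. Consequently
\[
    \sum_{v\in C}\varphi(v)=\frac{z_b-z_a}{2^s}\geq 2^{-i}.
\]
We have $d_0=1$, $d_i=2^{i-1}$ for $0<i<s$, and $d_s=w-2^{s-1}$. The congestion of any
routing $\tau$ is thus at least
\[
    \sum_v \varphi(v)\,\load_\tau(v)\geq\sum_{i=0}^s d_i2^{-i}
    =1+\frac{s-1}{2}+\frac{w-2^{s-1}}{2^s}=f(w). \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{theorem.gap}}

\begin{proof}[Proof of part (1)]
The lower bound is Proposition~\ref{proposition.ladder} for $w\geq2$, and it is trivial
for $w=1$.

For the upper bound, let $P$ be Peck of width $w$. Identify each family $\mathcal{C}_m$
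of Proposition~\ref{proposition.families} with its indicator function, and define
\[
    \tau_1=\mathcal{C}_1, \qquad
    \tau_m=\tfrac12\bigl(\mathcal{C}_m+\tau_{\lfloor m/2\rfloor}+\tau_{\lceil m/2\rceil}\bigr)
    \quad \text{for } 2\leq m\leq w.
\]
The three lists
\[
    \bigl(\max(a,m+1-a)\bigr)_{1\leq a\leq m}, \qquad
    (1,\ldots,\lfloor m/2\rfloor), \qquad (1,\ldots,\lceil m/2\rceil)
\]
together contain each of $1,\ldots,m$ exactly twice. By induction, $\tau_m$ gives the
chains of type $i$ total weight $\#\{a\leq m\mid \iota(a)=i\}$. In particular, $\tau_w$
is a routing.

Let $2^{s-1}<m\leq 2^s$ with $s\geq 1$. The formula $f(k)=(s-1)/2+k/2^{s-1}$ holds for
all integers $k$ with $2^{s-2}\leq k\leq 2^{s-1}$, and so for $k=\lfloor m/2\rfloor$ and
$k=\lceil m/2\rceil$. Hence
\[
    f(m)=\tfrac12\bigl(1+f(\lfloor m/2\rfloor)+f(\lceil m/2\rceil)\bigr).
\]
The chains in $\mathcal{C}_m$ are disjoint and $f(1)=1$, so by induction every load of
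$\tau_m$ is at most $f(m)$. This proves $\gap(P)\leq f(w)$.
\end{proof}

\begin{proof}[Proof of part (2)]
For large $r$, put $w=r-2\lceil\log_2 r\rceil$, so that $w\geq r/2$. The ladder
$\Lambda_{w,r-1}$ is defined and has $r$ ranks. Its gap is at least
$f(w)\geq\frac12\log_2 w+\frac12\geq\frac12\log_2 r$.

For the upper bound, let $P$ be Peck with $r\geq3$ ranks and width $w$. Put
$\mathcal{B}_0=\mathcal{C}_1$. For $1\leq t\leq\lceil\log_2 w\rceil$, let
$m=\min(2^t,w)$. Since $\lceil m/2\rceil\leq 2^{t-1}$, there is a subfamily
$\mathcal{B}_t$ of $\mathcal{C}_m$ consisting of two chains of type $\iota(a)$ for each
$a$ with $2^{t-1}<a\leq m$. Then
\[
    \mathcal{B}_0+\tfrac12\sum_{t\geq1}\mathcal{B}_t
\]
is a routing, and $|\mathcal{B}_t|\leq 2^t$.

Fix an integer $k$ with $2^k>4r$. Delete from $\mathcal{B}_t$ every chain that meets a
chain of one of the original families $\mathcal{B}_u$ with $u\leq t-k$. The surviving
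chains through a given element then come from at most $k$ consecutive families, with at
most one chain from each. So every load is now at most $(k+1)/2$.

The families $\mathcal{B}_u$ with $u\leq t-k$ cover at most $r2^{t-k+1}$ elements. The
chains of $\mathcal{B}_t$ are disjoint, so the weight deleted from $\mathcal{B}_t$ is at
most $r2^{t-k}$. Now fix $i\leq N/2$. Before the deletion, the chains of type at most $i$
had total weight $p_i$, and they belonged to the families $\mathcal{B}_t$ with
$2^t<2p_i$. They therefore lost weight at most $4r2^{-k}p_i$.

Divide all remaining weights by $1-4r2^{-k}$. For every $i$, the chains of type at most
$i$ now have total weight at least $p_i$. Go through the types in increasing order. Keep
weight $d_i$ on type $i$, and pass the surplus to type $i+1$ by removing the two end
elements of the chains that carry it. Discard the surplus of the last type. This produces
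a routing and increases no load. Hence
\[
    \gap(P)\leq\frac{k+1}{2(1-4r2^{-k})}.
\]
The choice $k=\lceil\log_2(4r\log_2 r)\rceil$ gives the stated bound.
\end{proof}

\section{The polytope of fractional decompositions}
\label{section.polytope}

Theorem~\ref{theorem.gap} leaves room for an exact criterion that uses more elaborate
cuts. In this section, we show that $\Frac(P)$ is as complicated as the feasible region
of a general linear program. By Remark~\ref{remark.three}, four is the least number of
ranks for which $\Frac(P)$ can be empty.

\begin{theorem}
\label{theorem.universal}
Let $A$ be an integer matrix with $n$ columns, let $b$ be an integer vector, and put
\[
    K=\{x\in[0,1]^n\mid Ax=b\}.
\]
In time polynomial in the binary length of $(A,b)$, one can construct a Peck poset $P$
with four ranks and symmetric chains $C_1,\ldots,C_n$ such that
$\tau\mapsto(\tau(C_1),\ldots,\tau(C_n))$ is a bijection from $\Frac(P)$ to $K$.
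\end{theorem}

\begin{corollary}
Every rational polytope is affinely isomorphic to $\Frac(P)$ for some Peck poset $P$ with
four ranks.
\end{corollary}

\begin{proof}
Translate the polytope into the nonnegative orthant and add slack variables. The result
is bounded, so after rescaling it has the form of $K$ in Theorem~\ref{theorem.universal}.
\end{proof}

We first treat systems $Mx=\mathbf{1}$ in which $M$ has entries $0$ and $1$. Chains of
type $1$ will choose the values of the variables, and chains of type $0$ will test them.
The same division of labor between two commodities occurs in the work of Even, Itai and
Shamir~\cite{EIS} on integral flows.

Let $M$ be a $0/1$ matrix with $k$ rows and $\nu$ ones, and with no zero row or column.
Put
\[
    K(M)=\{x\geq0\mid Mx=\mathbf{1}\}.
\]
The coordinates of a point of $K(M)$ lie in $[0,1]$. Let $E$ be the set of positions
$e=(u,j)$ of the ones of $M$. Arrange the positions in each column in a cycle, and let
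$e^+$ be the successor of $e$. (If $e$ is alone in its column, then $e^+=e$.)

\begin{definition}
The poset $P_M$ has the following elements and cover relations.
\begin{enumerate}
\item For each row $u$, there are elements $b_u$ of rank $1$ and $c_u$ of rank $2$.
\item For each $e=(u,j)\in E$, there are elements $e_2,e_4,e_6$ of rank $1$ and
$e_1,e_3,e_5$ of rank $2$. They form a path
\[
    b_u=e_0\lessdot e_1\gtrdot e_2\lessdot e_3\gtrdot e_4\lessdot e_5
    \gtrdot e_6\lessdot e_7=c_u.
\]
\item For each $e\in E$, there is an element $\alpha_e$ of rank $0$ covered by $e_4$ and
$(e^+)_2$, and an element $\omega_e$ of rank $3$ covering $e_5$ and $(e^+)_1$.
\end{enumerate}
\end{definition}

The poset $P_M$ has $2k+8\nu$ elements. Its chains of type $1$ are the edges
\[
    S_{e,t}=\{e_{t-1},e_t\} \qquad \text{for } e\in E \text{ and } 1\leq t\leq 7.
\]
In rank $1$ only the elements $e_2$ and $e_4$ have a lower cover, and in rank $2$ only
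the elements $e_1$ and $e_5$ have an upper cover. Each of these covers is unique. Hence
the chains of type $0$ are exactly
\[
    U_e=\{\alpha_e,e_4,e_5,\omega_e\} \qquad \text{and} \qquad
    V_e=\{\alpha_e,(e^+)_2,(e^+)_1,\omega_e\}.
\]
For a vector $x$ with coordinates in $[0,1]$, define $\tau_x$ as follows. For each
$e=(u,j)\in E$, set
\begin{equation}
\label{equation.tau}
    \tau_x(C)=
    \begin{cases}
    x_j & \text{for } C=U_e,\ S_{e,1},\ S_{e,3},\ S_{e,7},\\
    1-x_j & \text{for } C=V_e,\ S_{e,4},\ S_{e,6},\\
    0 & \text{for } C=S_{e,2},\ S_{e,5}.
    \end{cases}
\end{equation}

\begin{proposition}
\label{proposition.PM}
\mbox{}
\begin{enumerate}
\item The poset $P_M$ is Peck.
\item Under $\tau_x$, the elements $b_u$ and $c_u$ have load $(Mx)_u$, and all other
elements have load~$1$.
\item The map $x\mapsto\tau_x$ is a bijection from $K(M)$ to $\Frac(P_M)$.
\end{enumerate}
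\end{proposition}

\begin{proof}
The rank sizes are $\nu,\ k+3\nu,\ k+3\nu,\ \nu$. The $U_e$ are $\nu$ disjoint chains of
type $0$. In each row, select one position $e$ and take the edges $S_{e,t}$ with $t$ odd.
For every other position, take the edges $S_{e,t}$ with $t$ even. These edges form a
perfect matching between ranks $1$ and $2$, which proves part~(1).

Let $e=(u,j)$. Each of $\alpha_e,\omega_e,e_1,\ldots,e_6$ lies on one chain from the
first line of \eqref{equation.tau} and one chain from the second line, and both belong to
column $j$. Its load is therefore $1$. The chains through $b_u$ are the edges $S_{e,1}$
with $e$ in row $u$, and those through $c_u$ are the edges $S_{e,7}$ with $e$ in row $u$.
This proves part~(2).

By part~(2), the injective map $x\mapsto\tau_x$ sends $K(M)$ into $\Frac(P_M)$.
Conversely, let $\tau\in\Frac(P_M)$, and let $y_{e,t}$ be the total weight of the chains
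that contain $S_{e,t}$. Every symmetric chain contains exactly one of these edges. The
loads at $e_1,\ldots,e_6$ thus give $y_{e,t}+y_{e,t+1}=1$ for $1\leq t\leq6$. Writing
$y_e=y_{e,1}$, we obtain $y_{e,t}=y_e$ for odd $t$ and $y_{e,t}=1-y_e$ for even $t$. The
load at $\alpha_e$ gives
\begin{equation}
\label{equation.cycle}
    1=\tau(U_e)+\tau(V_e)\leq y_{e,5}+y_{e^+,2}=y_e+1-y_{e^+}.
\end{equation}
So $y_{e^+}\leq y_e$ for every $e$. Going around the cycle of column $j$, we see that
$y_e$ has a constant value $x_j\in[0,1]$ on that column. Hence equality holds in
\eqref{equation.cycle}. This forces $\tau(U_e)=x_j$, $\tau(V_e)=1-x_j$ and
$\tau(S_{e,5})=\tau(S_{e^+,2})=0$. The other edges lie in no chain of type $0$, so their
weights are the numbers $y_{e,t}$. Thus $\tau=\tau_x$, and part~(2) gives $Mx=\mathbf{1}$.
\end{proof}

\begin{example}
For
\[
    M=\begin{pmatrix}1&1&0\\0&1&1\\1&0&1\end{pmatrix}
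\]
we have $K(M)=\{(\frac12,\frac12,\frac12)\}$. The Peck poset $P_M$ has $54$ elements and
exactly one fractional symmetric chain decomposition, which is not integral.
\end{example}

It remains to bring a general system into the form $Mx=\mathbf{1}$. This is done by
binary expansion, a standard device used for instance in~\cite{Itai} and by De Loera and
Onn~\cite{DO}.

\begin{proof}[Proof of Theorem~\ref{theorem.universal}]
A row of $M$ says that a sum of distinct nonnegative variables equals $1$. For every
variable $y$ that we use, starting with $x_1,\ldots,x_n$, introduce a complement $\bar y$
and the row $y+\bar y=1$. This restricts $y$ to $[0,1]$. For distinct variables, the
equations
\[
    y=1, \qquad y=0, \qquad y=z, \qquad y+y'=z
\]
are expressed by the rows
\[
    y=1, \qquad \bar y=1, \qquad y+\bar z=1, \qquad y+y'+\bar z=1.
\]
The equation $y=z/2$ is expressed by $y=y'$ and $y+y'=z$ with a new variable $y'$.

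Introduce a variable $x_0$ with $x_0=1$. Each equation of $Ax=b$ can be written as
\[
    \sum_{j=0}^n a_jx_j=\sum_{j=0}^n a'_jx_j
\]
with nonnegative integer coefficients. Take the least $L\geq0$ such that $2^L$ is at
least $\sum_j a_j$ and at least $\sum_j a'_j$. Divide the equation by $2^L$ and expand
the coefficients in binary. Each side becomes a sum of terms $2^{-t}x_j$ with
$0\leq t\leq L$, and all of its partial sums lie in $[0,1]$. Create variables for these
terms by repeated halving. For each side, create variables for the partial sums, starting
from a new variable equal to $0$. Finally, equate the last partial sums of the two sides.

This gives a matrix $M$ of polynomial size with no zero row or column. The rows force
each new variable to be a fixed affine function of $x_1,\ldots,x_n$, and this function
takes values in $[0,1]$ on the unit cube. The only remaining constraints are $Ax=b$.
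Projection onto $x_1,\ldots,x_n$ is therefore a bijection from $K(M)$ to $K$. Now apply
Proposition~\ref{proposition.PM} with $P=P_M$, and take $C_j=U_e$ for any position $e$ in
the column of $x_j$.
\end{proof}

\begin{remark}
The posets $P_M$ can be made connected and graded without changing the polytope. Add two
chains $q_0\lessdot\cdots\lessdot q_3$ and $q'_0\lessdot\cdots\lessdot q'_3$. For
$0\leq i\leq2$, let every old element of rank $i+1$ cover $q_i$, and let $q'_{i+1}$ cover
every old element of rank $i$. The new poset is Peck and connected, and all of its
maximal chains have four elements. The first added chain is the only symmetric chain
through $q_3$, and the second is the only one through $q'_0$. Both therefore have weight
$1$ in every fractional decomposition, and the remaining weights form a point of
$\Frac(P_M)$.
\end{remark}

\section{Applications}
\label{section.applications}

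We now draw three consequences from Sections~\ref{section.gap}
and~\ref{section.polytope}.

\subsection{Obstructions with large weights}

For a function $\varphi\colon P\to\mathbb{Z}$ and a subset $X\subseteq P$, write
$\varphi(X)=\sum_{v\in X}\varphi(v)$. We call $\varphi$ an \defn{obstruction} if
$\varphi(C)\geq0$ for every symmetric chain $C$, while $\varphi(P)<0$. By Farkas' lemma,
an obstruction exists if and only if $\Frac(P)$ is empty.

A violated cut gives an obstruction with values in $\{-1,0,1\}$. Namely, if $X$ separates
type $i$ and $|X|<p_i$, take the indicator function of $X$ minus that of $P_i$. One could
hope for a criterion that combines several cuts, or counts their elements with bounded
multiplicities. The next result shows that even subexponential multiplicities do not
suffice.

\begin{corollary}
\label{corollary.weights}
For every $t\geq1$, there are Peck posets $P$ and $P'$ with four ranks such that:
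\begin{enumerate}
\item $P$ has $62t+28$ elements and a unique fractional symmetric chain decomposition, in
which some chain has weight $2^{-t}$;
\item $P'$ has $62t+38$ elements and no fractional symmetric chain decomposition, and
every obstruction on $P'$ takes a value of absolute value at least $2^{t-1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $M$ be the matrix of the system consisting of $x_0=1$, $x_0+\bar x_0=1$ and
\[
    x_j+\bar x_j=1, \qquad x'_j+\bar x_j=1, \qquad x_j+x'_j+\bar x_{j-1}=1
    \qquad \text{for } 1\leq j\leq t.
\]
It has $3t+2$ rows and $7t+3$ ones. Its unique solution $x$ has $x_j=x'_j=2^{-j}$ and
$\bar x_j=1-2^{-j}$. Part~(1) follows from Proposition~\ref{proposition.PM} with $P=P_M$.

Form $M'$ by appending the row $\bar x_t=1$, call this row $u$, and put $P'=P_{M'}$. Then
$K(M')$ is empty, and so is $\Frac(P')$. By Proposition~\ref{proposition.PM}(2), the
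weighting $\tau_x$ on $P'$ has load $1-2^{-t}$ at $b_u$ and $c_u$, and load $1$
everywhere else. For an obstruction $\varphi$ we obtain
\[
    0\leq\sum_C\tau_x(C)\,\varphi(C)
    =\varphi(P')-2^{-t}\bigl(\varphi(b_u)+\varphi(c_u)\bigr).
\]
Since $\varphi(P')\leq-1$, it follows that $\varphi(b_u)+\varphi(c_u)\leq-2^t$.
\end{proof}

\begin{remark}
The conclusion does not depend on how a cut is defined. Consider any inequality, valid
for all demands that can be routed, between an integer combination of the demands and an
integer combination of the vertex or edge capacities. On $P'$, the weighting $\tau_x$
respects the unit capacities and routes the demands $d_0$ and $d_1-2^{-t}$. If the
inequality fails for the demands $d_0$ and $d_1$, then it fails by at least $1$. Its
coefficient of $d_1$ thus has absolute value at least $2^t$.
\end{remark}

\subsection{Complexity}

The existence of a fractional decomposition is a multicommodity flow problem of
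polynomial size~\cite{HRTW}, so it can be decided in polynomial time~\cite{Khachiyan}.

\begin{corollary}
Deciding whether a Peck poset with four ranks has a fractional symmetric chain
decomposition is $\mathsf{P}$-hard under logarithmic space reductions. Hence the
existence problem is $\mathsf{P}$-complete.
\end{corollary}

\begin{proof}
We reduce from the circuit value problem with AND and NOT gates, which is
$\mathsf{P}$-complete~\cite{Ladner}. Give each wire a variable and a complement, as in
the proof of Theorem~\ref{theorem.universal}. Fix the inputs, and require the output to
be $1$, by rows with one variable. A NOT gate with input $x$ and output $z$ is the row
$x+z=1$. For an AND gate with inputs $x,y$ and output $z$, use new variables $a,a',a''$
and the rows
\[
    z+a+\bar x=1, \qquad z+a'+\bar y=1, \qquad a+y+a''=1.
\]
They can be satisfied exactly when $x+y-1\leq z\leq\min(x,y)$. For $x,y\in\{0,1\}$ and
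$z\geq0$, this means $z=xy$. Thus the resulting set $K(M)$ is nonempty if and only if the
circuit outputs $1$. Both $M$ and $P_M$ can be written down in logarithmic space, and
Proposition~\ref{proposition.PM} completes the proof.
\end{proof}

By contrast, maximum flows and minimum cuts with unit capacities can be computed in
randomized $\mathsf{NC}$~\cite{KUW}. So the existence problem has no $\mathsf{NC}$
reduction to such computations unless $\mathsf{P}\subseteq\mathsf{RNC}$.

\subsection{Quotients of the Boolean lattice}

For a subgroup $G$ of the symmetric group $S_n$, the poset $B_n/G$ of orbits of subsets
is Peck~\cite{Stanley84}. Its width can be exponential in $n$, but it has only $n+1$
ranks. The lattice $L(m,n)$ is Peck~\cite{Stanley80} and has $mn+1$ ranks.
Theorem~\ref{theorem.gap}(2) therefore gives the following.

\begin{corollary}
There is an absolute constant $c$ such that, for all $n\geq2$ and all subgroups $G$ of
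$S_n$, the poset $B_n/G$ has a routing with congestion at most
\[
    \tfrac12\log_2 n+\tfrac12\log_2\log_2 n+c.
\]
The same bound, with $mn$ in place of $n$, holds for $L(m,n)$ when $mn\geq2$.
\end{corollary}

The conjecture of Canfield and Mason predicts congestion $1$. The ladders show that the
leading term above cannot be improved using only the Peck property and the number of
ranks.

\end{document}
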